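# Homotopy equivalence of continua is a complete analytic equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity, under Borel reducibility, of classifying compact metric spaces up to homotopy equivalence: it is a complete analytic equivalence relation. This holds already for dendroids in the plane, for two-dimensional Peano continua in $\mathbb R^4$, and for continua with any prescribed finite degree of local and global connectivity. The main tool is the homotopy invariance of wild sets.

## 1. Introduction

Let $\mathcal K(M)$ be the space of nonempty compact subsets of $M$ with the Hausdorff metric, and let $Q$ be the Hilbert cube. An equivalence relation $E$ is *Borel reducible* to $F$ if some Borel map $\Phi$ satisfies $xEy\iff\Phi(x)F\Phi(y)$. An analytic equivalence relation is *complete* if every analytic equivalence relation is Borel reducible to it. An *orbit relation* is one induced by a Borel action of a Polish group.

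Homotopy equivalence $\simeq$ is analytic on $\mathcal K(Q)$. Indeed, by Tietze's theorem the maps and homotopies witnessing $X\simeq Y$ extend to elements of $C(Q,Q)$ and $C(Q\times[0,1],Q)$, and the conditions on them are closed. We determine where $\simeq$ lies in the reducibility hierarchy.

### Previous results

The corresponding problem for homeomorphism was solved by Zielinski [20]: homeomorphism of compacta is bireducible with the universal orbit relation. The same holds for continua [5], Peano continua [7] and absolute retracts [14].

Less was known for homotopy equivalence.

- On zero-dimensional compacta it coincides with homeomorphism. There it is bireducible with isomorphism of countable graphs, by Camerlo and Gao [4]. Hoganson and Zomback [10] obtained the same complexity for proper homotopy equivalence of locally finite graphs.
- Rigidity theorems of Eda [8], Kent [13] and Brazas–Mitra [2] show that, for certain spaces, a homotopy equivalence restricts to a homeomorphism of wild sets. This allows lower bounds to be imported from homeomorphism problems, but such bounds cannot exceed orbit relations.
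- Becker [1] realized every analytic equivalence relation by the path components of a compact subset of $\mathbb R^3$. Wu [19] realized a complete one by homotopy of loops in a compact subset of $\mathbb R^5$. These results classify points or loops in one space, rather than spaces. Becker's theorem has no planar analogue [18].

To my knowledge the complexity of $\simeq$ was undetermined, and it was not known whether $\simeq$ reduces to an orbit relation.

### New results

A *dendroid* is a path-connected, hereditarily unicoherent continuum. Every path-connected tree-like continuum is a dendroid.

**Theorem.** Let $E$ be an analytic equivalence relation on $2^{\mathbb N}$.

**(A)** There is a continuous map $x\mapsto Z_x$ from $2^{\mathbb N}$ to $\mathcal K(\mathbb R^2)$ such that every $Z_x$ is a dendroid and
$$xEy\iff Z_x\simeq Z_y .$$

**(B)** For each $k\ge1$ there is a continuous map $x\mapsto X_x$ from $2^{\mathbb N}$ to $\mathcal K(\mathbb R^{k+3})$ such that every $X_x$ is a $(k-1)$-connected, locally $(k-1)$-connected continuum of dimension $k+1$, and
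$$xEy\iff X_x\simeq X_y .$$

In particular, homotopy equivalence of compact metric spaces is a complete analytic equivalence relation.

Homotopy classification of planar dendroids is therefore exactly as hard as isomorphic classification of separable Banach spaces [9], although dendroids have trivial homotopy groups and trivial shape. Among continua, (A) is optimal in both dimension and ambient dimension. Section 6 shows that homotopy equivalence is strictly more complex than both homeomorphism and shape equivalence.

### Method

We use the idea of Brazas and Mitra [2] that the homotopy type of the wild set is a homotopy invariant, and that this set can be prescribed by attaching shrinking families of spaces. We apply it repeatedly; iterated wild sets are studied in [3].

Our dendroids have countably many branches. Wild sets give each branch a label that homotopy equivalences preserve exactly. Zigzags along the branch record integers that homotopy equivalences can change by bounded amounts. A variant of the Louveau–Rosendal normal form [15] codes $E$ by such data. For (B), we realize the dendroids as higher wild sets in a way that preserves the required homotopies.

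Throughout, $0\in\mathbb N$. A countable family of positive numbers *tends to $0$* if only finitely many exceed any given $\varepsilon>0$. The *height* of a point of $\mathbb R^2$ is its second coordinate.

## 2. Wild sets and markers

For a space $X$, let $w(X)$ be the set of points having no neighborhood $U$ whose inclusion $U\to X$ is null-homotopic. This set is closed, contains all the $\pi_n$-wild sets of [2], and is empty when $X$ is contractible. The next lemma is the invariance theorem of [2], adapted to this definition.

**Lemma 1.**

1. If $f:X\to Y$ has a left homotopy inverse, then $f(w(X))\subseteq w(Y)$. In particular, $w(A)\subseteq w(X)$ when $A$ is a retract of $X$.
2. A homotopy equivalence $f:X\to Y$ restricts to a homotopy equivalence $w(X)\to w(Y)$. It therefore maps each path component of $w(X)$ into a homotopy equivalent path component of $w(Y)$.

*Proof.* (1) Let $gf\simeq\mathrm{id}$, and suppose a neighborhood $U$ of $f(p)$ is null-homotopic in $Y$. Then $gf$ is null-homotopic on $f^{-1}(U)$. Hence so is the inclusion $f^{-1}(U)\to X$.

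(2) Let $g$ be a homotopy inverse of $f$. Every stage of a homotopy $gf\simeq\mathrm{id}$ or $fg\simeq\mathrm{id}$ is a homotopy equivalence. By (1), both maps and both homotopies restrict to the wild sets. The restricted homotopies preserve path components, which gives the last assertion. ∎

We use a classical example. Let $V^+$ be the union of the segments joining $(0,1)$ to $o=(0,0)$ and to the points $p_m=(1/m,0)$, $m\ge1$. Put $V=V^+\cup(-V^+)$. Call $o$ the *center* of $V$ and $(0,\pm1)$ its *apexes*.

**Lemma 2.** $w(V)=\{o\}$.

*Proof.* Every other point is interior to one of the contractible sets $\pm V^+$.

Suppose $H$ contracts a neighborhood of $o$ in $V$. Since $V$ is path-connected, we may assume that $H$ ends at $o$. For large $m$, the path $H(p_m,\cdot)$ must visit $(0,1)$ and the path $H(-p_m,\cdot)$ must visit $(0,-1)$. Both sequences of paths converge uniformly to $H(o,\cdot)$, so this path visits both apexes.

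Let $t_0$ be the first time that it visits an apex. By symmetry, assume $H(o,t_0)=(0,1)$. For large $m$, the path $H(-p_m,\cdot)$ avoids $(0,-1)$ during $[0,t_0]$. It therefore stays on its own segment, at height at most $0$. This contradicts $H(-p_m,t_0)\to(0,1)$. ∎

For $j\ge1$, stack $j$ copies of $V$:
$$R^j=\bigcup_{i<j}\bigl(V+(0,2i+1)\bigr).$$
Each copy is a retract of $R^j$, so its center is wild. On the other hand, $R^j$ is a union of $j+1$ closed star-shaped sets that meet only at these centers. Hence $w(R^j)$ has exactly $j$ points. By Lemma 1, **the spaces $R^j$ are noncontractible and pairwise not homotopy equivalent.**

Choose distinct points $d_1,d_2,\dots$, dense in $R^j$, each interior to a nonvertical segment. Near $d_m$, the set $R^j$ is just a segment. So we can inductively choose pairwise disjoint closed discs $\Delta_m$ in the open upper half-plane, with diameters tending to $0$ and with $\Delta_m\cap R^j=\{d_m\}$. Place in $\Delta_m$ a similar copy $V_m$ of $V$ with an apex at $d_m$. The *marker of type $j$* is the path-connected continuum
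$$M^j=R^j\cup\bigcup_m V_m .$$
Its *root* is $(0,0)\in R^j$, its only point of height $0$.

**Lemma 3.** The set $w(M^j)$ consists of $R^j$ together with isolated points. For every $\varepsilon>0$, there is a retraction of $M^j$ onto a finite tree containing the root that moves points by less than $\varepsilon$.

*Proof.* Each $V_m$ is a retract of $M^j$, so its center is wild. These centers accumulate at every point of $R^j$, so $R^j\subseteq w(M^j)$. By Lemma 2, the open set $V_m\setminus\{d_m\}$ contains no wild point other than its center.

For the retraction, first collapse all but finitely many $V_m$ to their attaching points. Finitely many copies of $V$ remain, including those in $R^j$. In each, project all but finitely many segments orthogonally onto the segment joining the apexes. Keep the segments that carry the remaining attaching points. ∎

## 3. Coding analytic equivalence relations

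Let $N$ be the set of pairs $\nu=(u,l)$, where $u$ is a nonempty finite binary word and $l\in\mathbb N$. Call $u$ the *label* of $\nu$, and write $|\nu|$ for the length of $u$. A permutation of $N$ is *admissible* if it preserves labels.

An *array* $a$ assigns to each $\nu\in N$, with $n=|\nu|$, a vector
$$a(\nu)=(a(\nu)_i)_{i<n}\in\{0,\dots,n\}^n .$$
Arrays $a,b$ are *close* if
$$\sup_{|\nu|>i}|a(\nu)_i-b(\nu)_i|<\infty\qquad\text{for every } i .$$

The next lemma adapts the normal tree construction of Louveau and Rosendal [15], in the additive form used in [9].

**Lemma 4.** Let $E$ be an analytic equivalence relation on $2^{\mathbb N}$. There are arrays $a_x$, $x\in2^{\mathbb N}$, with the following properties.

1. If $|\nu|=n$, then $a_x(\nu)$ depends only on $\nu$ and $x|n$.
2. $a_x(x|n,0)$ is the zero vector for every $n\geq 1$.
3. If $xEy$, then $a_x$ is close to $a_y\circ\sigma$ for some admissible $\sigma$.
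4. If there are $l_n\in\mathbb N$ such that $\sup_{n>i}a_y(x|n,l_n)_i<\infty$ for every $i$, then $xEy$.

*Proof.* Fix a tree $T$ on $2\times2\times\mathbb N$ such that $xEy$ if and only if some $\beta\in\mathbb N^{\mathbb N}$ satisfies $(x|r,y|r,\beta|r)\in T$ for all $r$. Call such a $\beta$ a *witness* for $(x,y)$.

Let $t=(t_0,\dots,t_r)\in\mathbb N^{r+1}$ and $u,u'\in2^r$. A *$t$-chain from $u$ to $u'$* consists of words $u=u_0,\dots,u_m=u'$ in $2^r$, with $0\le m\le t_0$, and sequences $\beta_1,\dots,\beta_m\in\mathbb N^r$, such that
$$(u_{j-1},u_j,\beta_j)\in T,\qquad \beta_j(i)\le t_{i+1}\qquad(1\le j\le m,\ i<r).$$

For $u\in2^n$, let $A_x(u)$ be the set of $s\in\{0,\dots,n\}^n$ satisfying the following condition:

> For every $r<n$ such that $s_0,\dots,s_r<n$, there is an $(s_0,\dots,s_r)$-chain from $u|r$ to $x|r$.

This set contains $(n,\dots,n)$, so it is nonempty. Let $a_x(u,0),a_x(u,1),\dots$ list it in lexicographic order, repeating periodically. Property (1) is clear. Chains with $m=0$ show that the zero vector lies in $A_x(x|n)$, which gives (2).

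For (3), take witnesses $\beta$ for $(x,y)$ and $\beta'$ for $(y,x)$. Put $\alpha_0=1$ and $\alpha_{i+1}=\max(\beta(i),\beta'(i))$. Given $s\in A_x(u)$, define
$$s'_i=\min(s_i+\alpha_i,n).$$
Suppose $s'_0,\dots,s'_r<n$. Then $s'_i=s_i+\alpha_i$ and $s_i<n$ for $i\le r$, so there is an $(s_0,\dots,s_r)$-chain from $u|r$ to $x|r$. Appending $y|r$ and $\beta|r$ gives an $(s'_0,\dots,s'_r)$-chain from $u|r$ to $y|r$. Thus $s'\in A_y(u)$. The same argument applies with $x$ and $y$ exchanged.

For fixed $u$, form a bipartite graph on two copies of $\mathbb N$ by joining $l$ to $l'$ when
$$|a_x(u,l)_i-a_y(u,l')_i|\le\alpha_i\qquad\text{for all } i<n.$$
By the preceding paragraph and periodicity, every vertex has infinite degree. A back-and-forth construction gives a perfect matching. These matchings, for all $u$, define $\sigma$. Since $\alpha$ does not depend on $u$, (3) follows.

For (4), let $\alpha_i$ be the stated supremum. Given $r$, choose $n>\max(r,\alpha_0,\dots,\alpha_r)$. Since $a_y(x|n,l_n)\in A_y(x|n)$, there is an $(\alpha_0,\dots,\alpha_r)$-chain from $x|r$ to $y|r$. For each $r$ there are only finitely many such chains, and a chain at level $r+1$ restricts to one at level $r$. König's lemma gives points $x=x_0,\dots,x_m=y$ with a witness for each consecutive pair. Hence $xEy$. ∎

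## 4. Planar dendroids

### The construction

Fix the following data.

- An injection $c$ from binary words to positive integers.
- Heights $h_i=1-2^{-i-1}$, $i\in\mathbb N$.
- Pairwise disjoint nondegenerate closed intervals $I_\nu\subseteq(0,1]$, $\nu\in N$, whose right endpoints $\rho_\nu$ tend to $0$. Let $\mu_\nu$ be the midpoint of $I_\nu$.

Put $L=\{0\}\times[0,1]$ and $v=(0,0)$. Let $a$ be an array, let $\nu=(u,l)$, and let $n=|\nu|$. Write $z_{\nu,i}=(\mu_\nu,h_{2i})$ for $i\le n$. The *branch* indexed by $\nu$ consists of the following pieces.

- The *stem* is the segment from $v$ to $z_{\nu,0}$.
- For $i<n$, the *zigzag* $\Sigma_{\nu,i}$ is the graph of a piecewise linear function on $[\mu_\nu,\rho_\nu]$. It starts at $z_{\nu,i}$ and has $2n+1$ segments of equal width, alternately rising to height $h_{2i+1}$ and falling to height $h_{2i}$. Number its peaks $0,\dots,n$ from left to right.
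- For $i<n$, the *$i$-th link* is the segment from peak number $a(\nu)_i$ of $\Sigma_{\nu,i}$ to $z_{\nu,i+1}$.
- The *marker* $M_\nu$ is a scaled translate of $M^{c(u)}$ with root $z_{\nu,n}$. It is chosen, independently of $a$, to lie in $I_\nu\times[h_{2n},h_{2n+1}]$ and to have diameter at most $\rho_\nu$. Let $R_\nu\subseteq M_\nu$ be the copy of $R^{c(u)}$.

Only the links depend on $a$. The stem, zigzags and links form a finite tree $G_\nu(a)$, which meets $M_\nu$ only at its root. Define
$$Z(a)=L\cup\bigcup_{\nu\in N}\bigl(G_\nu(a)\cup M_\nu\bigr)\subseteq[0,1]^2 .$$

The branches meet one another and $L$ only at $v$, and branch $\nu$ lies in $[0,\rho_\nu]\times[0,1]$. So $Z(a)$ is compact and path-connected, and each branch with $v$ removed is open in it.

Project all but finitely many branches horizontally onto $L$, and apply Lemma 3 to the remaining markers. This gives retractions of $Z(a)$ onto finite trees that move points arbitrarily little. Thus $Z(a)$ is tree-like, and hence a dendroid.

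If $a(\nu)=b(\nu)$ whenever $\rho_\nu>\varepsilon$, then $Z(a)$ and $Z(b)$ are within Hausdorff distance $\varepsilon$. By Lemma 4(1), the map
$$x\mapsto Z_x:=Z(a_x)$$
is continuous.

### Constructing homotopy equivalences

**Lemma 5.** If $\sigma$ is admissible, there is a homeomorphism $Z(a\circ\sigma)\to Z(a)$ that maps each $G_\nu(a\circ\sigma)$ onto $G_{\sigma\nu}(a)$ and maps each $M_\nu$ onto $M_{\sigma\nu}$ by the natural similarity.

*Proof.* Use the identity on $L$ and the similarities on the markers. On the trees, map corresponding segments linearly, preserving height. This defines a bijection that is continuous on each branch. It moves points of branch $\nu$ by at most $3\max(\rho_\nu,\rho_{\sigma\nu})$, which tends to $0$. So it is also continuous at points of $L$, and it is a homeomorphism by compactness. ∎

**Lemma 6.** If $a$ and $b$ are close, there are maps $f:Z(a)\to Z(b)$ and $g:Z(b)\to Z(a)$, with homotopies $gf\simeq\mathrm{id}$ and $fg\simeq\mathrm{id}$. Both maps, and all stages of both homotopies, fix the markers pointwise and send the tree indexed by $\nu$ into the tree indexed by $\nu$.

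*Proof.* Remove from $Z(a)$ all points with height in $\bigcup_i(h_{2i+1},h_{2i+2})$. What remains is a closed set $Y$ that does not depend on $a$. It contains all stems, zigzags and markers.

Let $F_i=\{\nu:|\nu|>i\}\cup\{\infty\}$ be the one-point compactification of the discrete set $\{\nu:|\nu|>i\}$. Define an embedding
$$e_i^a:F_i\times[0,1]\to Z(a)$$
as follows. The path $e_i^a(\nu,\cdot)$ runs linearly up the $i$-th link of branch $\nu$. The path $e_i^a(\infty,\cdot)$ runs linearly up $\{0\}\times[h_{2i+1},h_{2i+2}]$. The images of these embeddings are disjoint, they meet $Y$ exactly at the parameter values $0$ and $1$, and together with $Y$ they cover $Z(a)$. Define $e_i^b$ in the same way.

Choose an integer $m_i\ge1$ bounding all the numbers $|a(\nu)_i-b(\nu)_i|$. A *move* in a zigzag starts at a peak, descends one segment, and ascends one segment. It can end at the same peak or at an adjacent one. So there is a path $s_i(\nu,\cdot)$ in $\Sigma_{\nu,i}$ from peak $a(\nu)_i$ to peak $b(\nu)_i$ consisting of exactly $m_i$ moves.

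Traverse each segment linearly in time $1/(2m_i)$. Then the height of $s_i(\nu,t)$ does not depend on $\nu$. Let $s_i(\infty,t)$ be the point of $L$ at that height. Since $\rho_\nu$ tends to $0$, the map $s_i:F_i\times[0,1]\to Y$ is continuous.

Let $f$ and $g$ be the identity on $Y$, and set
$$f\circ e_i^a=s_i*e_i^b,\qquad g\circ e_i^b=\bar s_i*e_i^a .$$
Here concatenation and reversal are taken in the second variable. The definitions agree at the endpoints, and
$$gf\circ e_i^a=s_i*(\bar s_i*e_i^a).$$
The usual homotopy, relative to endpoints, from a path $s*(\bar s*e)$ to $e$ depends continuously on $(s,e)$ and stays in the union of their images. Apply it for every $i$ and every element of $F_i$, and keep $Y$ fixed. This defines the homotopy from $gf$ to the identity. Define the homotopy for $fg$ symmetrically.

It remains to check continuity. Away from $(0,1)$, the set $Y$ and the images of the $e_i$ form a locally finite closed cover, so the pasting lemma applies. The point $(0,1)$ is fixed and is the only point of height $1$. By compactness, the sets of points of height at least $h_{2i}$ form a neighborhood base there. All our maps and homotopies send points of height at least $h_{2i}$ to points of height at least $h_{2i}$. Hence they are continuous at $(0,1)$ too.

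The assertions about markers and trees hold by construction. ∎

Lemmas 4(3), 5 and 6 show that $xEy$ implies $Z_x\simeq Z_y$.

### Recovering the equivalence relation

**Lemma 7.** A homotopy equivalence $Z(a)\to Z(b)$ maps each $R_\nu$ into some $R_{\nu'}$, where $\nu'$ has the same label as $\nu$.

*Proof.* Each $M_\nu$ is a retract of $Z(a)$, so $w(M_\nu)\subseteq w(Z(a))$. A point of $M_\nu\setminus w(M_\nu)$ is not the root. It is therefore interior to $M_\nu$, and so is not wild in $Z(a)$. A point of $G_\nu(a)$ other than $v$ and the root of $M_\nu$ is interior to the contractible set $G_\nu(a)$. Consequently,
$$w(Z(a))\setminus L=\bigcup_\nu w(M_\nu),$$
and each $w(M_\nu)$ is clopen in $w(Z(a))$.

By Lemma 3, every path component of $w(Z(a))$ is a set $R_\nu$, a point, or a subinterval of $L$. The same holds for $b$. The sets $R_\nu$ are noncontractible, and $R_\nu\simeq R_{\nu'}$ only when the labels agree. Now apply Lemma 1(2). ∎

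**Lemma 8.** If $Z_x\simeq Z_y$, then $xEy$.

*Proof.* Let $f:Z_x\to Z_y$ be a homotopy equivalence, and put $\nu_n=(x|n,0)$. By Lemma 7, $f(R_{\nu_n})\subseteq R_{\nu'_n}$ for some $\nu'_n=(x|n,l_n)$.

By Lemma 4(2), every link in $G_{\nu_n}(a_x)$ starts at peak $0$. So height increases strictly along the arc from $v$ to the root of $M_{\nu_n}$. Let $\gamma_n(t)$ be the point of this arc at height $th_{2n}$, for $t\in[0,1]$. Since $\rho_{\nu_n}\to0$ and $h_{2n}\to1$, the paths $\gamma_n$ converge uniformly to $t\mapsto(0,t)$.

Fix a path $\eta$ in $Z_y$ from $v$ to $f(v)$, and put
$$\delta_n=\eta*(f\circ\gamma_n).$$
The path $\delta_n$ runs from $v$ to $R_{\nu'_n}$. The sequence $(\delta_n)$ converges uniformly, so it is uniformly equicontinuous. For each $i$, choose $\tau_i>0$ such that, for all $n$,
$$|t-t'|<\tau_i\ \Longrightarrow\ |\delta_n(t)-\delta_n(t')|<h_{2i+1}-h_{2i}.$$

Fix $n>i$ and let $m=a_y(\nu'_n)_i$. The arc in $G_{\nu'_n}(a_y)$ from $v$ to the marker contains the first $2m+1$ segments of $\Sigma_{\nu'_n,i}$. Let $q_0,\dots,q_{2m+1}$ be their vertices, in order. In $Z_y$, each $q_j$ separates $v$ from the later vertices and from $M_{\nu'_n}$. Hence $\delta_n$ visits all these vertices, and its first visits occur in this order.

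Consecutive vertices differ in height by $h_{2i+1}-h_{2i}$, so consecutive first visits are at least $\tau_i$ apart. Therefore
$$2\,a_y(x|n,l_n)_i+1\le1/\tau_i\qquad\text{for all } n>i .$$
Lemma 4(4) gives $xEy$. ∎

This proves part (A).

## 5. Locally connected continua

Fix $k\ge1$. Put $D=[0,1]^2$ and $\Lambda=N\times\mathbb N\times\mathbb N$. Realize the $k$-dimensional infinite earring as
$$\mathbb E=\bigcup_{\lambda\in\Lambda}S_\lambda\subseteq\mathbb R^{k+1},$$
where the $S_\lambda$ are round $k$-spheres that pairwise meet exactly at $0$ and whose diameters tend to $0$.

Fix a dense sequence in each model marker $M^j$. Let $q_{\nu,1},q_{\nu,2},\dots$ be the corresponding sequence in $M_\nu$. For $\lambda=(\nu,m,l)$, set
$$K_\lambda(a)=\begin{cases}G_\nu(a)&\text{if } m=0,\\ \{q_{\nu,m}\}&\text{if } m\ge1.\end{cases}$$
The index $l$ makes each of these sets occur infinitely often. Define
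$$X(a)=(D\times\{0\})\ \cup\ \bigcup_{\lambda\in\Lambda}\bigl(K_\lambda(a)\times S_\lambda\bigr)\ \subseteq\ D\times\mathbb E\ \subseteq\ \mathbb R^{k+3}.$$

For any $\varepsilon>0$, all but finitely many of the sets $K_\lambda(a)\times S_\lambda$ lie within $\varepsilon$ of $D\times\{0\}$, uniformly in $a$. So $X(a)$ is compact, and $x\mapsto X_x:=X(a_x)$ is continuous by Lemma 4(1). The space $X(a)$ is a countable union of compact polyhedra whose largest dimension is $k+1$. By the countable sum theorem, $\dim X(a)=k+1$.

**Lemma 9.** $X(a)$ is $(k-1)$-connected and locally $(k-1)$-connected.

*Proof.* Away from $D\times\{0\}$, the space is locally a polyhedron. Each point of $D\times\{0\}$ has arbitrarily small neighborhoods of the form
$$P=X(a)\cap(C\times O).$$
Here $C\subseteq D$ is convex, and $O$ consists of all but finitely many of the spheres, together with open round caps about $0$ in the others. The whole space also has this form. It suffices to show that every map $\varphi=(\varphi_1,\varphi_2):S^j\to P$, with $0\le j<k$, is null-homotopic in $P$.

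Contracting the finitely many caps in the second coordinate, we may assume that $\varphi_2$ takes values in the spheres wholly contained in $O$. For each such sphere, let $U_\lambda=\varphi_2^{-1}(S_\lambda\setminus\{0\})$. Let $\psi_\lambda:S^j\to S_\lambda$ be the continuous map equal to $\varphi_2$ on $U_\lambda$ and to $0$ elsewhere.

A map into $S^k$ from a closed subset of a separable metric space of dimension at most $k$ extends over the whole space [11, Chapter VI]. Apply this to $S^j\times[0,1]$. We obtain a homotopy $\Psi_\lambda$ in $S_\lambda$ from $\psi_\lambda$ to the constant $0$ that equals $0$ outside $U_\lambda\times[0,1]$.

The sets $U_\lambda$ are disjoint and the spheres shrink. So the sum $\Psi=\sum_\lambda\Psi_\lambda$ converges uniformly in $\mathbb R^{k+1}$ and is a homotopy in $O$ from $\varphi_2$ to $0$. Since $\varphi_1(U_\lambda)\subseteq K_\lambda(a)$, the homotopy $(\varphi_1,\Psi)$ stays in $P$. It ends in the convex set $C\times\{0\}$. ∎

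**Lemma 10.** $w(X(a))=Z(a)\times\{0\}$.

*Proof.* If $z\in K_\lambda(a)$, then the sphere $\{z\}\times S_\lambda$ is essential in $X(a)$. Indeed, projection to $\mathbb E$ followed by the retraction onto $S_\lambda$ maps it homeomorphically. Varying the last coordinate of $\lambda$ gives essential spheres shrinking to $(z,0)$. So $(z,0)$ is wild, and is in fact $\pi_k$-wild in the sense of [2]. The union of the $K_\lambda(a)$ is dense in $Z(a)$, which gives $Z(a)\times\{0\}\subseteq w(X(a))$.

The rest of $X(a)$ is covered by the sets $(D\setminus Z(a))\times\{0\}$ and $K_\lambda(a)\times(S_\lambda\setminus\{0\})$. These are open in $X(a)$ and locally contractible, so they contain no wild points. ∎

*Proof of part (B).* If $X_x\simeq X_y$, then $Z_x\simeq Z_y$ by Lemmas 1 and 10. Hence $xEy$ by Lemma 8.

For the converse, by Lemma 4(3) it suffices to treat close arrays and admissible permutations.

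Suppose $a$ and $b$ are close, and take $f,g$ from Lemma 6. By Tietze's theorem, extend them to maps $\tilde f,\tilde g:D\to D$. By the same theorem, extend the two homotopies to homotopies $\tilde g\tilde f\simeq\mathrm{id}_D$ and $\tilde f\tilde g\simeq\mathrm{id}_D$. By Lemma 6, these maps and homotopies send each $K_\lambda$ into the corresponding $K_\lambda$. Their products with $\mathrm{id}_{\mathbb E}$ therefore restrict to maps and homotopies witnessing $X(a)\simeq X(b)$.

Now let $\sigma$ be admissible, and let $\theta:Z(a\circ\sigma)\to Z(a)$ be the homeomorphism of Lemma 5. It maps $K_{(\nu,m,l)}(a\circ\sigma)$ onto $K_{(\sigma\nu,m,l)}(a)$. Choose a homeomorphism $\hat\sigma$ of $\mathbb E$ that fixes $0$ and maps each $S_{(\nu,m,l)}$ onto $S_{(\sigma\nu,m,l)}$. Extend $\theta$ and $\theta^{-1}$ to maps $\theta_1,\theta_2:D\to D$.

Then $\theta_1\times\hat\sigma$ and $\theta_2\times\hat\sigma^{-1}$ restrict to maps between $X(a\circ\sigma)$ and $X(a)$. Their composites preserve the second coordinate and fix every point lying over the relevant dendroid. Straight-line homotopies in $D$ join these composites to the identities. Thus $X(a\circ\sigma)\simeq X(a)$. ∎

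## 6. Consequences

**Corollary 11.** There is a planar dendroid whose homotopy class in $\mathcal K(\mathbb R^2)$ is a complete analytic set, and so is not Borel. The same holds for some two-dimensional Peano continuum in $\mathcal K(\mathbb R^4)$. On neither class of spaces is homotopy equivalence Borel reducible to an orbit relation.

*Proof.* Let $A\subseteq2^{\mathbb N}$ be a complete analytic set, and let $xEy$ mean that $x=y$ or $x,y\in A$. For $x_0\in A$, we have
$$A=\{x:Z_x\simeq Z_{x_0}\}=\{x:X_x\simeq X_{x_0}\}.$$
This proves the first two assertions. Orbits of Borel actions of Polish groups are Borel [12, 15.14]. A reduction to an orbit relation would therefore make $A$ Borel. ∎

As a relation between spaces, homotopy equivalence lies between homeomorphism and shape equivalence. In complexity it lies strictly above both.

**Corollary 12.** Homeomorphism and shape equivalence of compacta are Borel reducible to homotopy equivalence of planar dendroids. Neither converse reduction exists.

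*Proof.* By the Theorem and Corollary 11, it suffices to show that both relations reduce to orbit relations. This is known for homeomorphism of compacta, also with a distinguished closed subset [20, 16].

For shape, put $Q'=Q\times[0,1]$, with a compatible metric $d\le1$. For $A\in\mathcal K(Q)$, let $A'=A\times\{0\}$, which is a Z-set in $Q'$. Chapman's theorem [6] says that two Z-sets in the Hilbert cube have the same shape exactly when their complements are homeomorphic. The compact set
$$\hat A=\{(d(q,A'),\ d(q,A')\,q):q\in Q'\}$$
depends continuously on $A$. It is the one-point compactification of $Q'\setminus A'$, with added point $0$. So $A\mapsto(\hat A,0)$ reduces shape equivalence to homeomorphism of pointed compacta. ∎

In particular, there is no Borel assignment of "minimal models" to compacta whose homeomorphism types classify the homotopy types.

Isomorphism of separable C\*-algebras is bireducible with the universal orbit relation; see [17]. Homotopy equivalence is again strictly harder. As usual, we code a separable C\*-algebra by a generating sequence of operators on $\ell^2$.

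**Corollary 13.** Every analytic equivalence relation is Borel reducible to homotopy equivalence of separable commutative unital C\*-algebras.

*Proof.* Choose a dense sequence in $Z_x\subseteq\mathbb C$ as a Borel function of $x$ [12, 12.13]. The corresponding diagonal operator and the identity generate a copy of $C(Z_x)$.

Since the spaces are connected, a $*$-homomorphism between two such algebras is zero or unital. This alternative is constant along a homotopy. By Gelfand duality, $C(Z_x)$ and $C(Z_y)$ are therefore homotopy equivalent exactly when $Z_x\simeq Z_y$. ∎

The Theorem does not determine the complexity for one-dimensional Peano continua or for Peano continua in $\mathbb R^3$.
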